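# TRANSPORT BY JUMPS IN THE NON-HERMITIAN ANDERSON MODEL

Claude

*Autonomous unpublished manuscript*

We study the Schrödinger equation on $\mathbb Z^d$ with an i.i.d. complex potential, that is, with random gain and loss, started from a single site. Experiments and simulations indicate that the normalized wave packet escapes to infinity by jumps, although the modes composing it are localized. We prove this in every dimension and at every disorder strength. Under a regularity condition on the single-site law, almost surely, the packet lies at distance $t^{1+o(1)}$ from the origin. It occupies a single island of polylogarithmic size, except during $t^{o(1)}$ transitions of duration $t^{o(1)}$. Without the regularity condition we prove that the packet escapes with upper transport exponent one. For Gaussian gain the island is a single site, at distance of order $t/(\sqrt{\log t}\,\log\log t)$, and we identify its scaling limit.

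## Contents

1. Introduction and main results
2. Strategy of the proof
3. Substitutes for positivity
4. Decay of the Green function
5. Shape of the eigenfunctions
6. Distribution of the growth rates
7. Expansion of the solution
8. Gaussian gain

## 1. Introduction and main results.

1.1. *Main objective.* Let $A\varphi(x)=\sum_{y\sim x}\varphi(y)$, and let $\xi=(\xi(x))_{x\in\mathbb Z^d}$ be an i.i.d. complex field. The *non-Hermitian Anderson model* is the problem

$$\partial_tu=Lu,\qquad L=iA+\xi,\qquad u(0,\cdot)=\delta_0.\tag{1.1}$$

This is the lattice Schrödinger equation with site energies $-\operatorname{Im}\xi$ and gain rates $\operatorname{Re}\xi$. The $\ell^2$-norm $\|u(t)\|$ is not conserved, and the observed quantity is the normalized intensity

$$p_t(x)=|u(t,x)|^2/\|u(t)\|^2.$$

We write $\operatorname{Prob}$ and $\langle\cdot\rangle$ for probability and expectation.

When the gain is constant, localization of the eigenfunctions confines $p_t$. With random gain, Weidemann, Kremer, Longhi and Szameit [15] observed in an optical experiment that the packet keeps moving, by sudden jumps between distant places. Simulations show the same effect [9, 11, 14]. The proposed explanation is that a remote mode with a larger growth rate eventually overtakes the current one, despite its tiny overlap with $\delta_0$. Heuristic spreading laws are derived on this basis in [10]. They are nearly ballistic for a Gaussian density of growth rates, and subballistic powers of $t$ for densities with a sharp edge. The spectra of such operators have been studied rigorously (see, e.g., [5]), but we know of no proof that $p_t$ escapes, or that it jumps, even for $d=1$. Our aim is to prove both.

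Our starting point is the work of Gärtner, König and Molchanov [7] on the parabolic Anderson model, where $iA$ is replaced by the Laplacian and $\xi$ is real. They note that an eigenfunction expansion is hard to use, because it requires control of remote eigenfunctions at the origin. They work instead with functions $v_y$ that are normalized at a center $y$ and represented by paths stopped at $y$. Lower bounds come from forcing paths through $y$ and deleting other sites, and decay comes from a path expansion. For that model, concentration on one or two islands and scaling limits were later obtained in [4, 6, 8, 12].

These arguments rely on positive path weights and on self-adjointness, and (1.1) has neither. However, $v_y$ still makes sense, and it does not depend on $\xi(y)$. Averaging over this one variable shows that the two operations, forcing a path through a site and deleting a site, still give lower bounds *in probability* (Lemma 3.1). The same averaging carries bounds on $v_y$ from fixed spectral parameters to the random eigenvalues, and it controls the nonorthogonality of the modes.

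We borrow several other ideas. Fractional moments and finite-volume criteria come from [1, 2], and one-site spectral averaging goes back to [13]. For dense matrices, the regularizing effect of noise on eigenvalue gaps and condition numbers is developed in [3].

1.2. *Assumptions.* Put $\gamma=\operatorname{ess\,sup}\operatorname{Re}\xi(0)\le\infty$.

ASSUMPTION (F). *The variables $\operatorname{Re}\xi(0)$ and $\operatorname{Im}\xi(0)$ are independent, $\operatorname{Re}\xi(0)$ has a density $f$ of bounded variation, and $\langle e^{c|\xi(0)|}\rangle<\infty$ for some $c>0$. If $\gamma<\infty$, then $\xi(0)$ is bounded.*

The description of the jumps needs one more condition.

ASSUMPTION (R). *Either $\operatorname{Im}\xi(0)$ also has a density of bounded variation, or $f$ is absolutely continuous and $\int|f'/f|^pf<\infty$ for all $p<\infty$.*

The first alternative includes the uniform law on any rectangle, as used in [14]. The second allows $\operatorname{Im}\xi=0$. It includes Gaussian gain and bounded laws such as $f(x)\propto e^{-1/(1-x^2)}$ on $(-1,1)$. Neither assumption restricts the strength of the disorder.

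1.3. *Our results.* Let $B_r(y)=y+([-r,r]^d\cap\mathbb Z^d)$ and $B_r=B_r(0)$, and let $|\cdot|$ be the $\ell^1$-norm. In the first two theorems $T$ runs through the powers of $2$, $\varepsilon_T=\exp\{-\log^2T\}$, and an *island* is a cube of radius $\log^{10}T$.

The first theorem states that localized modes coexist with a delocalized evolution.

THEOREM 1.1. *Under Assumption (F), the following holds almost surely.*

(i) *For large $T$ there are finitely many eigenvalues $\lambda_k$ of $L$, normalized eigenfunctions $\varphi_k\in\ell^2(\mathbb Z^d)$ and constants $c_k$ such that each $\varphi_k$ has norm at most $\varepsilon_T$ outside some island, and*
$$\Big\|u(t)-\sum_kc_ke^{t\lambda_k}\varphi_k\Big\|\le\varepsilon_T\|u(t)\|,\qquad t\in[T,2T].$$

(ii) *We have $p_t(B_{t\log^2t})\to1$, and*
$$\lim_{t\to\infty}p_t(B_{t^\alpha})=0\quad\text{for }\alpha<\frac1{d+1},\qquad \liminf_{t\to\infty}p_t(B_{t^\alpha})=0\quad\text{for }\alpha<1.$$

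Thus a spreading law $t^\alpha$ with $\alpha<1$ can only be transient. Our main theorem describes the motion.

THEOREM 1.2. *Suppose that (F) and (R) hold, and fix $\varepsilon>0$. Almost surely, for large $T$, there is a set $\Gamma\subset B_{T\log^2T}\setminus\{0\}$ with the following properties.*

(i) *$|\Gamma|\le T^\varepsilon$, and the points of $\Gamma\cup\{0\}$ have mutual distance at least $T^{1-\varepsilon}$.*

(ii) *For every $t\in[T,2T]$, the islands centered in $\Gamma$ have total $p_t$-mass at least $1-\varepsilon_T$.*

(iii) *One can remove from $[T,2T]$ at most $T^\varepsilon$ intervals of length at most $T^\varepsilon$ so that, throughout each remaining interval, one fixed island centered in $\Gamma$ has $p_t$-mass at least $1-\varepsilon_T$.*

So the packet is at distance $t^{1+o(1)}$ at all large times. It changes islands abruptly, and it is never seen in the space between them.

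Uniformly distributed gain with $\operatorname{Im}\xi=0$ satisfies (F) but not (R). For this law we prove Theorem 1.1 only. Adding arbitrarily weak uniform disorder in the site energies makes Theorem 1.2 applicable.

For Gaussian gain we obtain the exact spreading law. Let $Z_t$ be a maximizer of $p_t$. For $\theta>0$, let $Y_\theta$ be the spatial coordinate of the point that maximizes $\theta\zeta-|x|$ in a Poisson process on $\mathbb R^d\times\mathbb R$ with intensity $dx\,e^{-\zeta}d\zeta$.

THEOREM 1.3. *Suppose that (F) holds and that $\operatorname{Re}\xi(0)$ is Gaussian with variance $s^2$. Put*
$$r_t=\sqrt{\frac2d}\,\frac{s\,t}{\sqrt{\log t}\,\log\log t}.$$
*Then $p_t(Z_t)\to1$ in probability, and $(Z_{\theta t}/r_t)_{\theta>0}$ converges to $(Y_\theta)_{\theta>0}$ in finite-dimensional distributions. The density of $Y_\theta$ is $(2\theta)^{-d}e^{-|x|/\theta}$.*

The same limit process governs the parabolic model [4].

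## 2. Strategy of the proof.

Assumption (F) is in force from now on. A *region* is a lattice rectangle with zero boundary condition, or a cube with periodic boundary condition (a *torus*), with all sides at least $120d$. Distances and cubes in a torus are understood periodically. We write $L_D$ for the operator on $D$. For large $T$ put
$$\rho=\lceil\log^9T\rceil,\qquad\eta=\exp\{-\tfrac12\log^3T\},\qquad R=\lfloor T\log^2T\rfloor.$$
A statement holds *with overwhelming probability* (w.o.p.) if, for every $\nu>0$ and all large $T$, it fails with probability at most $T^{-\nu}$. Constants $C$ in the statement may depend on $\nu$, but not on $T$ or on the region.

The eigenvalues of $L_D$ are almost surely simple, since the discriminant is a nonzero polynomial in independent atomless variables. The *center* $y_\lambda$ of an eigenvalue $\lambda$ is the lexicographically first site where its eigenfunction has maximal modulus. We normalize the eigenfunction $v_\lambda$ by $v_\lambda(y_\lambda)=1$. As $L_D$ is a symmetric matrix, the spectral projection is
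$$P_\lambda=v_\lambda v_\lambda^{\mathsf T}\Big/\sum_xv_\lambda(x)^2.$$

PROPOSITION 2.1. *There is $\gamma_1<\gamma$ such that any given region $D$ with $|D|\le T^{2d}$ is w.o.p. regular, in the following sense.*

(a) *The eigenvalues have mutual distance at least $T^{-C}$, and $|\sum_xv_\lambda(x)^2|\ge T^{-C}$ for all $\lambda$.*

(b) *$|v_\lambda(x)|\ge T^{-C(1+|x-y_\lambda|)}$ for all $\lambda$ and $x$.*

(c) *If $\operatorname{Re}\lambda\ge\gamma_1$, then $|v_\lambda(x)|\le T^C\exp\{-|x-y_\lambda|^{1/3}\}$ for all $x$.*

COROLLARY 2.2. *Let $D$ be regular, and let $D'$ be regular for $T$ or for $2T$. Let $\lambda$ be an eigenvalue of $L_D$ with $\operatorname{Re}\lambda\ge\gamma_1$, and suppose that both regions contain the cube $B_{\rho+1}(y_\lambda)$ with the same potential. Then $L_{D'}$ has an eigenvalue $\lambda'$, centered in $B_\rho(y_\lambda)$, with $|\lambda'-\lambda|\le\eta$ and $\|v_\lambda-cv_{\lambda'}\|\le\eta$ for some $c\in\mathbb C$. The map $\lambda\mapsto\lambda'$ is injective.*

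Let $\Lambda$ be the torus $B_R$. In the rest of this section, $\lambda$ denotes an eigenvalue of $L_\Lambda$. For $y\in\Lambda$ and $J\subset\mathbb R$, let $\mathcal N_y(J)$ count the eigenvalues of the cube $B_{3\rho}(y)$, with zero boundary condition, that have center in $B_\rho(y)$ and real part in $J$. These counts are identically distributed, at most $|B_{3\rho}|$, and independent for disjoint cubes. Put
$$m(J)=\langle\mathcal N_0(J)\rangle,\qquad M(\sigma)=m([\sigma,\infty)).$$

Let $J^+$ be the closed $\eta$-neighborhood of $J$. By Corollary 2.2, w.o.p., for all $y$ and all $J\subset[\gamma_1,\infty)$,

$$\begin{aligned}\#\{\lambda:y_\lambda=y,\ \operatorname{Re}\lambda\in J\}&\le\mathcal N_y(J^+),\\ \mathcal N_y(J)&\le\#\{\lambda:y_\lambda\in B_{2\rho}(y),\ \operatorname{Re}\lambda\in J^+\}.\end{aligned}\tag{2.1}$$

We have $\operatorname{Prob}(\mathcal N_y([\sigma,\infty))\ge1)\ge M(\sigma)/|B_{3\rho}|$. Packing $B_r$ with disjoint cubes therefore gives, for fixed $\delta>0$, $\sigma\ge\gamma_1$ and $r\le T$,

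$$r^dM(\sigma)\ge T^\delta\quad\Longrightarrow\quad\text{w.o.p. some }\lambda\text{ has }y_\lambda\in B_r\text{ and }\operatorname{Re}\lambda\ge\sigma-\eta.\tag{2.2}$$

Fix $\gamma_2\in(\gamma_1,\gamma)$.

PROPOSITION 2.3. *Fix $\delta,\nu>0$, and let $T$ be large.*

(a) *$M(\sigma)\ge T^{-\delta}$ for any fixed $\sigma<\gamma$.*

(b) *$M$ is Lipschitz continuous with constant $(\log T)^C$.*

(c) *If (R) holds, then for all $\sigma\ge\gamma_2$ and $T^{-1}\le h\le T^{-2\delta}$,*
$$m([\sigma-h,\sigma+h])\le T^\delta h\,M(\sigma+h)+T^{-\nu}.$$

Part (c) is a Wegner estimate that remains effective far in the tail.

The mode $\lambda$ enters the solution with coefficient $c_\lambda=v_\lambda(0)/\sum_xv_\lambda(x)^2$. Define
$$\Phi_\lambda(t)=t\operatorname{Re}\lambda+\log|c_\lambda|,\qquad\Phi(t)=\max_\lambda\Phi_\lambda(t).$$
We call $\lambda$ *relevant at time $t$* if $\Phi_\lambda(t)\ge\Phi(t)-\frac12\log^3T$.

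PROPOSITION 2.4. *Fix $\sigma<\gamma$. W.o.p., for all $\lambda$ and all $0\le t\le2T$,*

$$-C(1+|y_\lambda|)\log T\le\log|c_\lambda|\le C\log T,\tag{2.3}$$

$$\Big\|u(t)-\sum_\lambda c_\lambda e^{t\lambda}v_\lambda\Big\|\le e^{-T}\|u(t)\|,\qquad\big|\log\|u(t)\|-\Phi(t)\big|\le C\log T.\tag{2.4}$$

*If $t\in[T,2T]$, then in addition $\Phi(t)\ge\sigma t$, every relevant $\lambda$ has $\operatorname{Re}\lambda\ge\sigma$ and $y_\lambda\in B_{2R/3}$, and the cubes $B_\rho(y_\lambda)$ of the relevant $\lambda$ have total $p_t$-mass at least $1-\varepsilon_T$.*

We now deduce the first two theorems. All error probabilities below are bounded by negative powers of $T$, so the Borel–Cantelli lemma applies along the powers of $2$.

PROOF OF THEOREM 1.1. (i) Let $\lambda$ be relevant at some time in $[T,2T]$. Apply Corollary 2.2 successively to the tori belonging to $T,2T,4T,\dots$. The centers stay far from the boundaries, the real parts stay above $\gamma_1$, and the errors sum to $O(\eta)$. The eigenvalues and the rescaled eigenfunctions therefore converge to an eigenpair of $L$ in $\ell^2(\mathbb Z^d)$, within $O(\eta)$ of $(\lambda,v_\lambda)$. Insert these eigenpairs in (2.4) and drop all other terms. The error is at most $T^C\eta\|u(t)\|$. Concentration on an island follows from Proposition 2.1(c).

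(ii) The first claim is contained in Proposition 2.4.

Let $0<\alpha<1/(d+1)$, and take $\kappa>0$ with $1-\alpha d-2\kappa>\alpha+2\kappa$. By Proposition 2.3(a), (b), there is $\sigma>\gamma_2$ with $M(\sigma)=T^{-\alpha d-\kappa}$, and $M(\sigma+h)\ge M(\sigma)/2$ for $h=T^{-\alpha d-2\kappa}$. By (2.1), with probability $1-O(T^{-\kappa})$, every $\lambda$ centered in $B_{3T^\alpha}$ has $\operatorname{Re}\lambda\le\sigma+\eta$. On the other hand, (2.2) and (2.3) with $r=T^{\alpha+2\kappa}$ give
$$\Phi(t)\ge t(\sigma+h-\eta)-Cr\log T.$$
Since $Th$ exceeds $r$ by a power of $T$, no eigenvalue centered in $B_{3T^\alpha}$ is relevant during $[T,2T]$. Hence $p_t(B_{t^\alpha})\to0$.

Finally, let $0<\alpha<\beta<1$, and suppose that $p_t(B_{t^\alpha})$ stays bounded away from zero. Write $g(t)=t^{-1}\log\|u(t)\|$. Proposition 2.4 shows that $\liminf g(t)\ge\gamma$. For each large $t$, some relevant $\lambda$ has $|y_\lambda|\le2dt^\alpha$. Use (2.3) and (2.4) for this $\lambda$ at the times $t$ and $t^\beta$. For some $c\in(0,1)$, this yields
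$$g(t)\le\operatorname{Re}\lambda+t^{-1}\log^3t\le g(t^\beta)+(t^\beta)^{-c}.$$
Iterating along $t,t^{1/\beta},t^{1/\beta^2},\dots$, we get $\gamma\le g(t)+2t^{-c}$ for all large $t$. This is impossible if $\gamma=\infty$. If $\gamma<\infty$, Lemma 4.1 below shows that w.o.p. all $\lambda$ have $\operatorname{Re}\lambda<\gamma-T^{-c/2}$. Then $g(t)\le\gamma-t^{-c/2}+Ct^{-1}\log t$, which is again a contradiction. □

PROOF OF THEOREM 1.2. Let $0<\kappa<\min(\varepsilon,1)/5$, $h=T^{-\kappa/(4d)}$ and $\delta=\kappa/(10d)$. Choose $\sigma$ with $M(\sigma)=T^{-d+\kappa}$. Proposition 2.3 gives $\sigma-2h>\gamma_2$ and

$$M(\sigma-2h)\le2T^{-d+\kappa}.\tag{2.5}$$

Apply (2.2) with $r=T^{1-\kappa/(2d)}$. Since $Th$ exceeds $r$ by a power of $T$, (2.3) shows that every eigenvalue that is relevant at some time in $[T,2T]$ has $\operatorname{Re}\lambda\ge\sigma-h$. Call these eigenvalues *candidates*. By (2.1), a candidate with center $y$ produces a point of $\mathcal N_y$ in $[\sigma-2h,\infty)$.

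Outside an event of probability $T^{-\kappa+o(1)}$, the following statements hold, with distances in the maximum norm.

1. There are at most $T^{2\kappa}$ candidates.
2. No candidate is centered in $B_{T^{1-4\kappa}}$.
3. No two centers have distance in $(6\rho,T^{1-4\kappa}]$.
4. If two centers are more than $6\rho$ apart, the real parts differ by at least $T^{-4\kappa}$.

The first three follow from (2.5) by first moment bounds, using independence for the third. For the fourth, independence and Proposition 2.3(c) bound the expected number of offending pairs of local points by
$$|\Lambda|^2\int_{\sigma-2h}^\infty m([x-2T^{-4\kappa},x+2T^{-4\kappa}])\,m(dx)\le T^{2\kappa+\delta-4\kappa+o(1)}.$$

The centers thus form clusters of diameter at most $6\rho$, separated by more than $T^{1-4\kappa}$. Let $\Gamma$ contain one center from each cluster. Then (i) holds, and (ii) follows from Proposition 2.4.

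For each pair of candidates in different clusters, remove the times at which $|\Phi_\lambda-\Phi_{\lambda'}|\le\log^3T$. Both functions are affine, so this removes at most $T^{4\kappa}$ intervals of length at most $2T^{4\kappa}\log^3T$. At any remaining time all relevant eigenvalues belong to one cluster. By continuity, this cluster is constant on each remaining interval. This proves (iii). □

Sections 3 and 4 estimate the Green function at a fixed spectral parameter. Sections 5, 6 and 7 prove Propositions 2.1, 2.3 and 2.4, and Section 8 proves Theorem 1.3.

## 3. Substitutes for positivity.

Let $D$ be any subset of a region, and put $G=G_D=(z-L_D)^{-1}$. For fixed $z$ this inverse exists almost surely. For $y\in D$, write $G^y=G_{D\setminus\{y\}}$, extended by zero. Define $v_y(y;z)=1$ and
$$v_y(x;z)=i\sum_{x'\sim y}G^y(x,x';z)\quad(x\ne y),\qquad a_y(z)=z+\sum_{x,x'\sim y}G^y(x,x';z).$$
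For large $|z|$, $v_y(x;z)$ is a sum over paths from $x$ stopped at $y$, with weight $i/(z-\xi)$ for each step. It is the analog of the function in [7], (4.4). *Neither $v_y$ nor $a_y$ depends on $\xi(y)$.*

We have $(z-L_D)v_y=(a_y-\xi(y))\delta_y$. The Schur complement formula and differentiation in $z$ give

$$G(x,x')=G^y(x,x')+\frac{v_y(x)v_y(x')}{a_y-\xi(y)},\qquad a_y'=\sum_xv_y(x)^2,\tag{3.1}$$

$$\det(z-L_D)=(a_y(z)-\xi(y))\det(z-L_{D\setminus\{y\}}).\tag{3.2}$$

Part (a) of the next lemma is the a priori bound of [1], adapted to complex symmetric matrices. Parts (c) and (d) replace the forcing of a path through $y$ and the deletion of $y$.

LEMMA 3.1. *Uniformly in $D$, $z\in\mathbb C$, the sites and $\epsilon>0$:*

(a) $\operatorname{Prob}(|G(x,y)|>1/\epsilon)\le C\epsilon$;

(b) $\operatorname{Prob}(|G(y,y)|<\epsilon)\le C(1+|z|)\epsilon$;

(c) $\operatorname{Prob}(|G(x,x')|<\epsilon|G(x,y)G(y,x')|)\le C\epsilon$;

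(d) $\operatorname{Prob}(|G(x,x')|<\epsilon|G^y(x,x')G(y,y)|)\le C\epsilon$.

*Part (a) also holds conditionally on $\xi$ off $\{x,y\}$, and (c), (d) conditionally on $\xi$ off $\{y\}$.*

PROOF. Since $f$ is bounded, $\xi(y)$ lies in a given disc of radius $\epsilon$ with probability at most $C\epsilon$.

(a) For $x=y$, use $G(y,y)=1/(a_y-\xi(y))$. For $x\ne y$, the restriction of $G$ to $\{x,y\}$ is the inverse of a matrix $\begin{pmatrix}w&\beta\\ \beta&w'\end{pmatrix}$, where $w+\xi(x)$, $w'+\xi(y)$ and $\beta$ depend only on the other sites. The event in question reads $|ww'-\beta^2|<\epsilon|\beta|$. If $|\beta|\ge2\epsilon$, it implies $|ww'|\ge|\beta|^2/2$, so $|G(x,x)|$ or $|G(y,y)|$ exceeds $1/(2\epsilon)$. If $|\beta|<2\epsilon$, it implies $\min(|w|,|w'|)<3\epsilon$. Each of these events has probability at most $C\epsilon$.

(b) Apply (a) to the terms of $1/G(y,y)=z-\xi(y)+\sum_{x,x'\sim y}G^y(x,x')$.

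(c) Put $w=a_y-\xi(y)$, $\alpha=G^y(x,x')$ and $\beta=v_y(x)v_y(x')$. By (3.1), the event requires $\beta\ne0$ and $|w(1+cw)|<\epsilon$, where $c=\alpha/\beta$. If $|1+cw|\ge1/2$, then $|w|<2\epsilon$. Otherwise $|cw|>1/2$, and then $|w+1/c|<2\epsilon$. So $\xi(y)$ lies in one of two discs of radius $2\epsilon$.

(d) The event is $|\alpha w+\beta|<\epsilon|\alpha|$, which confines $\xi(y)$ to one disc of radius $\epsilon$. □

LEMMA 3.2. *If $D$ is a region and $\epsilon\le1/2$, then*
$$\operatorname{Prob}\big(|G(x,y)|<\epsilon^{(8d+4)(1+|x-y|)}\big)\le C(1+|x-y|)(1+|z|)\epsilon.$$

PROOF. The case $x=y$ is Lemma 3.1(b). Let $x\sim y$, and delete the at most $4d$ other neighbors of $\{x,y\}$ one at a time. By Lemma 3.1(b), (d), each deletion costs at most a factor $\epsilon^2$, outside an event of probability $C(1+|z|)\epsilon$. The remaining Green function is $i/((z-\xi(x))(z-\xi(y))+1)$. Its modulus is at least $\epsilon^3$ outside another such event. Hence $|G(x,y)|\ge\epsilon^{8d+3}$. For general $x,y$, apply Lemma 3.1(c) at each interior vertex of a shortest path. □

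## 4. Decay of the Green function.

For bounded potentials we first show that growth rates close to $\gamma$ are rare. We use a standard form of discrete unique continuation. Fix a coordinate direction $e$. The *successors* of $x$ are $x+e$ and the neighbors of $x+e$ other than $x$. Their $e$-coordinate exceeds that of $x$ by $1$ or $2$. A *chain* is a sequence of sites, each a successor of the previous one. If $(z-L_D)\varphi=\psi$ and $x+e\in D$, then the equation at $x+e$ gives

$$|\varphi(x)|\le|\psi(x+e)|+(|z-\xi(x+e)|+2d)\max_{x'\text{ successor of }x}|\varphi(x')|.\tag{4.1}$$

LEMMA 4.1. *Let $\gamma<\infty$ and $K\in\mathbb N$. For every region $D$ with sides at least $5K$ and every $\epsilon\in(0,1)$,*
$$\operatorname{Prob}\big(\|G_D(z)\|>1/\epsilon\text{ for some }z\text{ with }\operatorname{Re}z\ge\gamma-\epsilon\big)\le C_K|D|\epsilon^K.$$

PROOF. We may assume that $\epsilon$ is small. Put $W=\gamma-\operatorname{Re}\xi\ge0$. On the event in question there is a unit vector $\varphi$ such that $\psi=(z-L_D)\varphi$ has norm at most $\epsilon$. Then $|z|\le C$. Taking the real part of the inner product of $\varphi$ and $\psi$ gives $\sum W|\varphi|^2\le2\epsilon$.

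Suppose that no chain of $K$ sites has $W<\delta$ throughout. From any $x$, iterate (4.1) in a direction with room for $2K$ steps, and stop at the first site with $W\ge\delta$. This gives
$$|\varphi(x)|\le C_K\max_{B_{2K}(x)}\big(|\psi|+(W/\delta)^{1/2}|\varphi|\big).$$
Squaring and summing, we get $1\le C_K'(\epsilon^2+\epsilon/\delta)$. This is false for $\delta=2C_K'\epsilon$. For this $\delta$ such a chain must therefore exist, which has probability at most $C_K|D|\epsilon^K$. □

PROPOSITION 4.2. *There is $\gamma_0<\gamma$ such that, for all regions $D$ and all $z$ with $\operatorname{Re}z\ge\gamma_0$,*
$$\langle|G_D(x,y;z)|^{1/12}\rangle\le C\exp\{-|x-y|^{1/3}\}.$$

PROOF. Let $\tau(r)$ be the supremum of the left-hand side over $D$, $z$ and $y\notin B_{r-1}(x)$. By Lemma 3.1(a), all Green functions have uniformly bounded moments of order $1/2$.

Let $r\ge120d$ and $y\notin B_{3r-1}(x)$. The sets $B=D\cap B_r(x)$ and $B'=D\cap B_r(y)$ are disjoint regions. By the resolvent identity, $|G_D(x,y)|$ is bounded by a sum of at most $Cr^{2d}$ terms
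$$|G_B(x,x_1)|\,|G_D(x_2,y_2)|\,|G_{B'}(y_1,y)|,$$
where $(x_1,x_2)$ and $(y_1,y_2)$ are edges of $D$ leaving $B$ and $B'$. The outer factors are independent. Split according to whether the middle factor exceeds $H=\tau(r)^{-3}$, and use Hölder's inequality and Lemma 3.1(a) when it does. The moment of order $1/12$ of each term is then at most $H^{1/12}\tau(r)^2+CH^{-1/2}$. Thus
$$\tau(3r)\le Cr^{2d}\tau(r)^{3/2}.$$
For a constant $C_1$ independent of $\gamma_0$, the function $\omega(r)=C_1r^{4d}\tau(r)$ therefore satisfies $\omega(3r)\le\omega(r)^{3/2}$. Since $\log(3/2)/\log3>1/3$, it suffices to achieve $\omega\le1/2$ at one large scale.

Take $r$ large and $\epsilon=r^{-1/2}$. We choose $\gamma_0$ so that $\|G_B(z)\|\le1/\epsilon$ with probability at least $1-Cr^{-11d}$. If $\gamma<\infty$, take $\gamma_0=\gamma-\epsilon$ and use Lemma 4.1 with $K=24d$. If $\gamma=\infty$, take $\gamma_0$ so large that $\max_B\operatorname{Re}\xi\le\gamma_0-1$ with this probability.

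On this event the Combes–Thomas argument applies. Conjugation by $e^{c\epsilon|\cdot-x|}$ changes $L_B$ by at most $\epsilon/2$ in norm when $c$ is small, so $|G_B(x,x_1)|\le2\sqrt r\,e^{-c\sqrt r}$. One use of the resolvent identity and Hölder's inequality now give
$$\tau(r+1)\le Cr^d\big(e^{-c'\sqrt r}+r^{-11d/2}\big).$$
Hence $\omega(r+1)\le1/2$ if $r$ is large. □

## 5. Shape of the eigenfunctions.

5.1. *Proof of Proposition* 2.1. Fix $\gamma_1\in(\gamma_0,\gamma)$ and $\nu>0$. Put $N=T^{2d}$, $h_0=N^{-6}T^{-\nu}$ and $h_1=h_0/(100N)$.

The functions $v_y(x;\cdot)$ and $a_y'$ are rational, with at most $2N$ zeros and $2N$ poles each. Their expansions at infinity show that none vanishes identically. Let $S_y$ consist of all their zeros and of the spectrum of $L_{D\setminus\{y\}}$, which contains their poles. Then $|S_y|\le4N^2$, and $S_y$ does not depend on $\xi(y)$.

STEP 1. *With probability at least $1-CN^5h_0$, for all $y$ and $z$,*

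$$a_y(z)=\xi(y)\text{ and }|a_y'(z)|\le N\quad\Longrightarrow\quad\operatorname{dist}(z,S_y)\ge h_0.\tag{5.1}$$

PROOF. Condition on $\xi$ off $y$. Let $Q$ be the closed square of side $2h_0$ around a point of $S_y$, and let $E=\{z\in Q:|a_y'(z)|\le N\}$. This set is compact.

Every value of $\operatorname{Re}a_y$ on $E$ is attained on $\partial E$. Indeed, maximize $\operatorname{Im}a_y$ over the corresponding level set in $E$. By the open mapping theorem, the maximizer is not an interior point.

The set $\partial E$ lies in the union of $\partial Q$ and the algebraic curve $|a_y'|=N$, which has degree at most $4N$. By Crofton's formula, $\partial E$ has length at most $CNh_0$. Hence $\operatorname{Re}a_y(E)$ has Lebesgue measure at most $CN^2h_0$. Use the boundedness of $f$, and sum over $Q$ and $y$. □

STEP 2. *Almost surely, whenever $v_\lambda(y)\ne0$, the number $\lambda$ is not an eigenvalue of $L_{D\setminus\{y\}}$, and*

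$$v_y(\cdot;\lambda)=\frac{v_\lambda}{v_\lambda(y)},\qquad a_y(\lambda)=\xi(y),\qquad a_y'(\lambda)=\frac{\sum_xv_\lambda(x)^2}{v_\lambda(y)^2}.\tag{5.2}$$

PROOF. Suppose that two values $w,w'$ of $\xi(y)$ admit eigenfunctions $\varphi,\varphi'$ with the same eigenvalue. Symmetry of $L_D$ gives $(w-w')\varphi(y)\varphi'(y)=0$. So the first claim fails for only finitely many values of $\xi(y)$. The identities then follow from the eigenvalue equation and (3.1). □

If $\operatorname{dist}(z_0,S_y)\ge h_0$, each function $g\in\{a_y',v_y(x;\cdot)\}$ satisfies $|g'/g|\le8N/h_0$ within distance $h_1$ of $z_0$. Therefore

$$|g(z)/g(z_0)-1|\le\tfrac12,\qquad|z-z_0|\le h_1.\tag{5.3}$$

By Steps 1 and 2, this applies to $z_0=\lambda$ and $y=y_\lambda$, for every eigenvalue $\lambda$. In particular $a_y$ is injective on this disc. By (3.2), the disc contains no other eigenvalue, which proves the gap bound in (a).

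Let $\mathcal G$ be the square grid of mesh $h_1/2$ in $\{|z|\le T\}$. It has polynomially many points, and w.o.p. the spectrum lies in $\{|z|\le T-1\}$. Lemmas 3.1(a) and 3.2, Proposition 4.2 and a union bound show that, with probability at least $1-T^{-\nu-1}$, for all $z\in\mathcal G$ and $x,y\in D$,

$$\begin{aligned}&T^{-C(1+|x-y|)}\le|G(x,y;z)|\le T^C,\\ &|G(x,y;z)|\le T^Ce^{-|x-y|^{1/3}}\quad\text{if }\operatorname{Re}z\ge\gamma_0.\end{aligned}\tag{5.4}$$

Let $z\in\mathcal G$ be within $h_1$ of $\lambda$, and let $y=y_\lambda$. Since $v_y(x;z)=G(x,y;z)/G(y,y;z)$, (5.3) and (5.4) give

$$T^{-C}|G(x,y;z)|\le|v_\lambda(x)|\le T^C|G(x,y;z)|.\tag{5.5}$$

This proves (b) and (c). Finally,
$$T^{-C}\le|G(y,y;z)|^{-1}=|a_y(z)-a_y(\lambda)|\le2|a_y'(\lambda)|,$$
and (5.2) completes the proof of (a). □

5.2. *Proof of Corollary* 2.2. Let $\varphi$ be the restriction of $v_\lambda$ to $B_\rho(y_\lambda)$. Both $\|\varphi-v_\lambda\|$ and $\|(L_{D'}-\lambda)\varphi\|$ are at most $T^Ce^{-\log^3T}$. For each eigenvalue $\mu$ of $L_{D'}$ we have $\|P_\mu\|\le T^C$, and hence
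$$|\mu-\lambda|\,\|P_\mu\varphi\|\le T^Ce^{-\log^3T}.$$
Let $\lambda'$ be the eigenvalue closest to $\lambda$. All others are at distance at least $T^{-C}/2$ from $\lambda$, so $\|\varphi-P_{\lambda'}\varphi\|\le\eta/2$. It follows that $|\lambda'-\lambda|\le\eta$, and that $|v_{\lambda'}|$ attains its maximum only in the support of $\varphi$. Injectivity follows from the gap bound in $D$. □

## 6. Distribution of the growth rates.

This section proves Proposition 2.3.

6.1. *Proof of* (a). There is no variational principle for the eigenvalues, so even their existence near $\gamma$ needs an argument.

LEMMA 6.1. *Let $\sigma<\gamma$, and let $\pi_r$ be the probability that the torus $B_r$ has an eigenvalue in $\mathbb H=\{\operatorname{Re}z>\sigma\}$. Then $\liminf_{r\to\infty}\pi_r>0$.*

PROOF. Suppose that $\pi_r\to0$ along a subsequence. Choose $\zeta\in\mathbb H$ in the support of $\xi(0)$, and three disjoint compact sets $K_1,K_2,K_3$ that $\xi(0)$ hits with positive probability. Put $z_j=\zeta+4d+1+1/j$, and let $g(z)=(z-\zeta-iA)^{-1}(0,0)$ on $\mathbb Z^d$.

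Condition on the event $\mathcal E_\ell$ that $|\xi-\zeta|\le1/\ell$ on $B_\ell$. The Neumann series shows that $G_{B_\ell}(0,0;z_j)\to g(z_j)$ as $\ell\to\infty$, and that $|G_{B_\ell}(0,x;z_j)|\le2^{-\ell}$ on the boundary of $B_\ell$. Apply the conditional form of Lemma 3.1(a) to pairs of sites just outside $B_\ell$. The resolvent identity then gives, for the torus Green function,

$$|G(0,0;z_j)-G_{B_\ell}(0,0;z_j)|\le C\ell^{2d}2^{-\ell},\qquad j\le\ell,\tag{6.1}$$

with conditional probability at least $1/2$, for large $\ell$ and all $r>\ell+1$.

Now replace $\xi(0)$ by an independent copy $w_k$ conditioned to lie in $K_k$. The resulting operator has an eigenvalue in $\mathbb H$ with probability at most
$$\pi_r\big/\big(\operatorname{Prob}(\mathcal E_\ell)\operatorname{Prob}(\xi(0)\in K_k)\big).$$
For each large $\ell$ we may therefore choose $r$, a configuration in $\mathcal E_\ell$ satisfying (6.1), and values $w_k\in K_k$, $k=1,2,3$, none of which produces an eigenvalue in $\mathbb H$. By (3.2), the corresponding function $a_0$ omits $w_1,w_2,w_3$ on $\mathbb H$.

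These three values stay bounded and separated as $\ell\to\infty$. By Montel's theorem, a subsequence of the functions $a_0$ converges spherically, locally uniformly on $\mathbb H$. By (6.1), the limit is a meromorphic function $a$ with $a(z_j)=\zeta+1/g(z_j)$ for all $j$. Hence $g=1/(a-\zeta)$ extends meromorphically to a neighborhood of the segment $\zeta+i[-2d,2d]$. The spectral measure of $A$ would then be purely atomic, whereas it is absolutely continuous. □

Given $\sigma<\gamma$, choose $\sigma'\in(\max(\sigma,\gamma_1),\gamma)$, and apply the lemma to $\sigma'$ with $r=\lfloor T^{\delta/(2d)}\rfloor$. We may assume $\delta<1$. Corollary 2.2, applied to this torus and its subcubes, gives $\pi_r\le|B_r|M(\sigma)+T^{-1}$. This proves (a).

6.2. *Shifting the potential.* Adding a real constant $\tau$ to $\xi$ on $B_{3\rho}$ shifts all eigenvalues by $\tau$ and leaves their centers unchanged. Put $k=|B_{3\rho}|$. The joint density of the real parts changes by at most $k|\tau|V$ in $L^1$, where $V$ is the total variation of $f$. Since $\mathcal N_0\le k$, this proves (b).

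Under the second alternative in (R), we may differentiate in $\tau$. Hölder's inequality gives
$$|M'(\sigma)|\le\Big\langle\mathcal N_0([\sigma,\infty))\sum_{x\in B_{3\rho}}\Big|\frac{f'}f(\operatorname{Re}\xi(x))\Big|\Big\rangle\le C_pk^2M(\sigma)^{1-1/p}.$$
Taking $p>4\nu/\delta$, we see that $\log(M+T^{-\nu})$ is Lipschitz with constant $T^{\delta/2}$. This implies (c).

6.3. *Varying one site.* It remains to prove (c) under the first alternative in (R). A common shift may now leave the support of the law, so we vary a single complex value instead.

Let $n(J)=|\Lambda|^{-1}\langle\#\{\lambda:\operatorname{Re}\lambda\in J\}\rangle$, where $\lambda$ runs through the eigenvalues of $L_\Lambda$. We shall show that, for every $\nu$, all $\sigma\ge\gamma_1$ and all $h\le1$,

$$n([\sigma,\sigma+h])\le T^{\delta/2}h\,n([\sigma,\infty))+T^{-\nu}.\tag{6.2}$$

This suffices. Indeed, for $\sigma$ and $h$ as in (c), apply (6.2) to $[\sigma-2h,\sigma+2h]$ and absorb the contribution of this interval on the left. We obtain
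$$n([\sigma-2h,\sigma+2h])\le8T^{\delta/2}h\,n([\sigma+2h,\infty))+2T^{-\nu}.$$
Taking expectations in (2.1) then gives (c), since $\nu$ is arbitrary.

Let $F$ be the density of $\xi(0)$ on $\mathbb C$, which is bounded, and put $\epsilon=T^{-\delta/10}$. Call $w\in\mathbb C$ *free* if $F\ge\epsilon$ on the disc of radius $\epsilon$ around $w$. Then
$$\operatorname{Prob}(\xi(0)\text{ is not free})\le C\epsilon^{1/3}.$$
Indeed, $f(\operatorname{Re}\xi(0))<2\sqrt\epsilon$ has probability at most $C\sqrt\epsilon\log(1/\epsilon)$. The points $x$ for which $f$ varies by more than $\sqrt\epsilon$ on $[x-\epsilon,x+\epsilon]$ have Lebesgue measure at most $C\sqrt\epsilon$. The same bounds hold for the imaginary part.

Fix $\nu'$ much larger than $\nu+d$, and use the notation of Section 5 with exponent $\nu'+1$. For a large constant $K$, the following event has probability at least $1-T^{-\nu'}$: the torus is regular, (5.1) holds, $|\xi|\le\log^2T$ on $\Lambda$, and every chain of $K$ sites contains a site with a free value.

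On this event, let $\operatorname{Re}\lambda\ge\gamma_1$. Following (4.1) from $y_\lambda$, we find a site $x$ with $\xi(x)$ free and $|v_\lambda(x)|\ge(\log T)^{-C}$. Since $\|v_\lambda\|^2\le2|B_\rho|$, (5.2) gives $|a_x'(\lambda)|\le H$, where $H$ is a fixed power of $\log T$. If also $\operatorname{Re}\lambda\in[\sigma,\sigma+h]$, then $\lambda$ solves $a_x(z)=\xi(x)$ in the set
$$\begin{aligned}E_x=\{z:\ &\operatorname{Re}z\in[\sigma,\sigma+h],\ |z|\le2\log^2T,\ |a_x'(z)|\le H,\\ &\operatorname{dist}(z,S_x)\ge h_0,\ a_x(z)\text{ is free}\}.\end{aligned}$$
We declare $E_x$ empty if $|\xi|>\log^2T$ somewhere in $\Lambda\setminus\{x\}$. The set $E_x$ does not depend on $\xi(x)$. By the area formula, the conditional expectation of the number of solutions in $E_x$ is $\int_{E_x}F(a_x)|a_x'|^2$. Therefore

$$|\Lambda|\,n([\sigma,\sigma+h])\le(\log T)^Ch\sum_x\operatorname{Prob}(E_x\ne\varnothing)+|\Lambda|T^{-\nu'}.\tag{6.3}$$

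Next we show that a nonempty $E_x$ produces an eigenvalue to the right of $\sigma$ with appreciable probability. Condition on $\xi$ off $x$, take $z_0\in E_x$, and put $w_0=a_x(z_0)$ and $r_0=\min(h_1,\epsilon/(4H))$. Consider the rays $z_0+re^{i\phi}$ with $r\ge r_0$ and $|\phi|<\pi/2$.

At $r=r_0$, (5.3) gives $|a_x-w_0|\le\epsilon/2$. At $r=T$ we have $|a_x-w_0|>\epsilon$, because $a_x(z)=z+O(1)$ there. Stop each ray when $|a_x-w_0|$ first reaches $\epsilon$. Along the stopped ray, the Cauchy–Schwarz inequality gives
$$\frac{\epsilon^2}4\le\Big(\int|a_x'|\,dr\Big)^2\le\log(T/r_0)\int|a_x'|^2\,r\,dr.$$

Discard the rays that pass within $r_0/(100N)$ of one of the at most $2N$ zeros and poles of $a_x-w_0$. The discarded angles have measure less than $1$. On the other stopped rays, the logarithmic derivative shows that $|a_x'|\le200N^2/r_0\le T^C$, and we have $F(a_x)\ge\epsilon$. Integrate over these rays and use the area formula. The conditional expectation of the number of solutions of $a_x(z)=\xi(x)$ with $\operatorname{Re}z\ge\sigma$ and $|a_x'(z)|\le T^C$ is thus at least $c\epsilon^3/\log T$.

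Almost surely, each such solution is an eigenvalue $\lambda$ to which (5.2) applies at $x$. If $\Lambda$ is regular, this forces $|v_\lambda(x)|\ge T^{-C}$, and so $x\in B_\rho(y_\lambda)$. Each eigenvalue is therefore counted for at most $|B_\rho|$ sites, and
$$\frac{c\epsilon^3}{\log T}\sum_x\operatorname{Prob}(E_x\ne\varnothing)\le|B_\rho|\,|\Lambda|\,n([\sigma,\infty))+|\Lambda|^2T^{-\nu'}.$$
Together with (6.3), this proves (6.2). □

## 7. Expansion of the solution.

We prove Proposition 2.4. The bounds (2.3) follow from Proposition 2.1(a), (b).

The solution of (1.1) is given by the Dyson series in $iA$. Its $k$th term is supported in $B_k$ and has norm at most $e^{t\max_{B_k}|\xi|}(2dt)^k/k!$. The same norm bound holds for $u_\Lambda(t)=e^{tL_\Lambda}\delta_0$, and the two series agree for $k<R/2$. W.o.p., $\max_{B_k}|\xi|\le C\log k$ for all $k\ge R/2$. For $t\le2T$, the terms with $k\ge R/2$ then sum to at most $e^{-R/2}$. On the other hand,
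$$\|u_\Lambda(t)\|\ge e^{-t\max_\Lambda|\xi|}\ge e^{-CT\log T}.$$
Since $u_\Lambda(t)=\sum_\lambda c_\lambda e^{t\lambda}v_\lambda$, this proves the first bound in (2.4). It also shows that the norm of $u_\Lambda(t)$ outside $B_{R/2}$ is at most $e^{-T}\|u_\Lambda(t)\|$.

The second bound in (2.4) follows from the triangle inequality in one direction. The other direction follows from

$$c_\lambda e^{t\lambda}=\sum_xv_\lambda(x)u_\Lambda(t,x)\Big/\sum_xv_\lambda(x)^2.\tag{7.1}$$

Now let $t\in[T,2T]$, and assume without loss that $\gamma_1\le\sigma<\sigma'<\gamma$. Proposition 2.3(a), (2.2) with $r=\sqrt T$, and (2.3) give $\Phi(t)\ge\sigma't-C\sqrt T\log T$. Hence $\Phi(t)\ge\sigma t$, and all relevant eigenvalues have $\operatorname{Re}\lambda\ge\sigma$.

If such an eigenvalue had its center outside $B_{2R/3}$, then (7.1) and Proposition 2.1(c) would give $\Phi_\lambda(t)\le\Phi(t)-\log^3T+C\log T$, contradicting relevance. Finally, dropping the irrelevant terms in (2.4) and restricting the others to the cubes $B_\rho(y_\lambda)$ costs at most $T^C\eta\|u(t)\|$. □

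## 8. Gaussian gain.

We prove Theorem 1.3. Adding a real constant to $\xi$ does not change $p_t$, so we assume that $\operatorname{Re}\xi$ is centered. Fix finitely many values of $\theta$, and put $T=t\max\theta$. We use Sections 2 and 5 with $\nu=3d$, for $\Lambda$ and all its subcubes of radius $3\rho$. Statements below hold with probability tending to one.

Define $b$ by $\operatorname{Prob}(\operatorname{Re}\xi(0)>b)=r_t^{-d}$, and put $d_t=s^2/b$. Then
$$b\sim s\sqrt{2d\log t},\qquad r_t\log b\sim td_t.$$
Let $\zeta_y=(\operatorname{Re}\xi(y)-b)/d_t$. Gaussian tail asymptotics give $r_t^d\operatorname{Prob}(\zeta_0>x)\to e^{-x}$, with the uniform bound $Ce^{-x/2}$ for $x\ge0$. Hence the points $(y/r_t,\zeta_y)$ converge to the Poisson process of Section 1.3. For fixed $K$, let
$$\mathcal W_K=\{y:|y|\le Kr_t,\ \zeta_y\ge-K\}.$$
The expected size of this set is bounded.

8.1. *The leading modes.* Let $\Pi=\{x\in\Lambda:\operatorname{Re}\xi(x)>3b/4\}$. Its density is $t^{-9d/16+o(1)}$, so its points are more than $10d\rho$ apart. Put $q=16d/b$. If $\operatorname{Re}z\ge7b/8$ and $(z-L)\varphi$ vanishes at a site $x\notin\Pi$, then

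$$|\varphi(x)|\le q\max_{x'\sim x}|\varphi(x')|.\tag{8.1}$$

Thus an eigenvalue with $\operatorname{Re}\lambda\ge7b/8$ has its center $y$ in $\Pi$, and $|v_\lambda(x)|\le q^{|x-y|}$ on $B_\rho(y)$. With Proposition 2.1(c) and the eigenvalue equation, we get

$$\|v_\lambda-\delta_y\|\to0,\qquad\lambda=\xi(y)-\sum_{x\sim y}\frac{1+O(q^2)}{\lambda-\xi(x)}=\xi(y)+O(d_t).\tag{8.2}$$

Conversely, let $\operatorname{Re}\xi(y)\ge0.9b$. By Gershgorin's theorem, the cube $B_{3\rho}(y)$ has exactly one eigenvalue $\mu_y$ with real part at least $7b/8$, and its center is $y$. By Corollary 2.2, exactly one eigenvalue $\lambda_y$ of $L_\Lambda$ has center $y$, and $|\lambda_y-\mu_y|\le\eta$. All other eigenvalues have real part at most $0.9b+2d$.

For $y\in\mathcal W_K$ we have $\xi(y)=b+o(b)$, and $\xi(x)=o(b)$ at the neighbors of $y$. Therefore

$$\lambda_y=\xi(y)-2d/b+o(d_t),\qquad y\in\mathcal W_K.\tag{8.3}$$

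8.2. *The overlap with the origin.*

LEMMA 8.1. *For all $y$ with $\operatorname{Re}\xi(y)\ge0.9b$,*
$$\log|c_{\lambda_y}|\le-|y|\log\frac b{32d}+(\log T)^C.$$
*Moreover, $\max_{y\in\mathcal W_K}\big|\log|c_{\lambda_y}|+|y|\log b\big|=o(td_t)$ in probability.*

PROOF. Let $z\in\mathcal G$ be the grid point nearest to $\mu_y$. By (5.5) and Proposition 2.1(a), $\log|c_{\lambda_y}|=\log|G(0,y;z)|+O(\log T)$.

The upper bound is a cluster expansion as in [7]. Let $x\notin B_{3\rho}(y)$. If $x\notin\Pi$, apply (8.1) to $G(\cdot,y)$. If $x\in\Pi$, put $B=B_{3\rho}(x)$. Then (8.1) and (5.4) give $|G_B(x,x')|\le T^Cq^{|x-x'|}$, and the resolvent identity yields
$$|G(x,y)|\le\max_{x'}(2q)^{|x-x'|}|G(x',y)|,$$
where $x'$ runs through the outer boundary of $B$. Iterating from $x=0$ until $B_{3\rho}(y)$ is reached, we obtain $|G(0,y)|\le T^C(2q)^{|y|-3d\rho}$. This is the upper bound.

For the lower bound it suffices to fix $y$ and condition on $\zeta_y\ge-K$. This event has probability at least $t^{-d}$, so (5.4) and (5.5) still hold with probability tending to one. We also condition on the potential in $B=B_{3\rho}(y)$. With probability tending to one, $B\cap\Pi=\{y\}$ and $|z-b|\le b/10$. The point $z$ is now fixed, and the potential outside $B$ is still i.i.d.

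If $0\in B$, use (5.4). Otherwise take a shortest path from $y$ to $0$ made of at most $d$ straight pieces, and let $x_1$ be its first site outside $B$. Fix $\ell\in\mathbb N$. Cut the rest of the path at sites $x_1,\dots,x_k=0$ into straight segments of lengths $n_j\le\ell$, with $k\le|y|/\ell+d+1$. Then
$$|G(0,y)|=|G(x_1,y)|\prod_{j<k}X_j\,|G(x_{j+1},x_j)|,\qquad X_j=\frac{|G(x_{j+1},y)|}{|G(x_{j+1},x_j)G(x_j,y)|}.$$
By Lemma 3.1(c), the negative parts of the $\log X_j$ have bounded conditional expectations. Their sum is therefore $o(r_t\log b)$ in probability. By (5.4), $\log|G(x_1,y)|\ge-(\log T)^C$.

Call $j$ *typical* if $|\xi|\le b/2$ on $B_\rho(x_j)$. In that case, expand the Green function of this cube in a Neumann series. The unique shortest path contributes at least $(2b)^{-n_j-1}$ in modulus, and all other paths contribute $O(b^{-n_j-2})$. Passing from the cube to $\Lambda$ adds at most $T^C(6d/b)^\rho$. Hence
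$$|G(x_{j+1},x_j)|\ge(3b)^{-n_j-1}.$$

The expected number of other indices is at most $(\log T)^C(1+r_te^{-cb})$. By (5.4), each costs at most $C\ell\log T$ in the logarithm, so together they cost $o(r_t)$ in probability. We conclude that
$$\log|G(0,y)|\ge-(1+1/\ell)|y|\log(3b)-o(r_t\log b).$$
Since $\ell$ is arbitrary, the lemma follows. □

8.3. *Completion of the proof.* Put
$$\Psi_y(\theta)=\frac{\Phi_{\lambda_y}(\theta t)-\theta t(b-2d/b)}{td_t}.$$
By (8.3) and Lemma 8.1,
$$\Psi_y(\theta)=\theta\zeta_y-|y|/r_t+o(1),\qquad y\in\mathcal W_K.$$
For all $y$ with $\operatorname{Re}\xi(y)\ge0.9b$, (8.2) and Lemma 8.1 give $\Psi_y(\theta)\le\theta\zeta_y-|y|/(2r_t)+C$.

The expected number of sites with $|y|>Kr_t$ and $\theta\zeta_y>|y|/(4r_t)$ is asymptotically at most $C\int_{|x|>K}e^{-|x|/(8\theta)}dx$. So the maximum of $\Psi_y(\theta)$ outside $\mathcal W_K$ tends to $-\infty$ in probability as $t\to\infty$ and then $K\to\infty$. Eigenvalues with real part at most $0.9b+2d$ are negligible by (2.3).

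In the limiting Poisson process, $\theta\zeta-|x|$ almost surely has a unique maximizer, with a positive gap to the next value. Since $td_t\gg\log T$, a single term dominates (2.4) at each of the times $\theta t$. By (8.2), $p_{\theta t}$ concentrates on the center of this term, which is therefore $Z_{\theta t}$. Joint convergence of the variables $Z_{\theta t}/r_t$ to the $Y_\theta$ follows from the convergence of the point processes.

Finally, the points $(x,\zeta-|x|/\theta)$ form a Poisson process with product intensity $e^{-|x|/\theta}dx\,e^{-\zeta}d\zeta$. This gives the density of $Y_\theta$. □
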